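\documentclass[preprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Discontinuity Mappings of Arbitrary Order in Filippov Systems: Optimal Accuracy through Regular and Degenerate Grazing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper constructs the transverse discontinuity mapping (TDM) of a Filippov system to any order, with an error bound that is independent of the impact velocity and cannot be improved. The recent second-order TDM, which takes the flight time from a quadratic equation, is shown to have an error of order $\eps^{3/4}$ for some perturbations of size $\eps$ near grazing. This exceeds the perturbation itself. To overcome this, the mapping is expanded jointly in the perturbation and in the square root of the penetration depth. The mapping of order $N$ contains one square root and has error $\cO(\eps^{(N+1)/2})$ at worst, and $\cO(\eps^{N+1})$ away from the impact threshold. A matching lower bound holds for every rule that uses the same data. Next, tangencies of any order $k$ are treated when the discontinuity affects no derivative of the switching function below the $k$th and does not reverse the sign of the $k$th. An algebraic mapping resolves all crossings of a passage of time scale $\rho$ with error $\cO(\rho^{1+N/p(k)})$, where $p(k)$ is the largest product of positive integers with sum $k$. The flow is H\"older continuous with exponent $1/p(k)$. Both exponents are optimal. Explicit formulas are given for a pre-stressed soft impact oscillator.
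\end{abstract}

\maketitle

\section{Introduction}

Clearances, loose joints and elastic stops make the force on a machine part change abruptly with its position. Comparators have the same effect in electronic circuits. Such devices are modeled as piecewise-smooth systems~\cite{book}. Their stability is studied with discontinuity mappings, which account for a perturbed orbit meeting the switching boundary at a different time from the reference orbit, or missing it.

For transverse impacts, the saltation matrix~\cite{leine,kong} linearizes the \textit{transverse discontinuity mapping} (TDM), and higher Taylor coefficients can be computed as event transition tensors~\cite{ett}. For grazing impacts, Nordmark~\cite{nordmark91} found a square-root singularity. Dankowicz and Nordmark~\cite{dankowicz} and di Bernardo \textit{et al.}~\cite{dibernardo} developed the corresponding mappings for piecewise-smooth flows, among them the \textit{zero-time discontinuity mapping} (ZDM). Yin \textit{et al.}~\cite{yin} carried the ZDM to higher order. The transverse expansions lose accuracy as the impact velocity decreases. The grazing expansions are centered at the grazing point, so their error need not vanish with the perturbation when the reference orbit does not graze.

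Chawla, Seth, Rounak and Pakrashi~\cite{source}, building on~\cite{hybrid}, addressed the range between the two. Let an orbit of the field $\F_i$ reach the boundary $H=0$ at $\x_i$ with speed $v=-\nabla H(\x_i)\cdot\F_i(\x_i)>0$. The linearized flight time of a perturbation $\y$ is
\begin{equation}\label{delta1}
\delta_1=\frac{\nabla H(\x_i)\cdot\y}{v}.
\end{equation}
They replaced it by a root of a quadratic equation and interpreted a negative discriminant as a miss. They supported this second-order TDM by simulations and a circuit experiment. They gave no error bound uniform in $v$, and left open when each type of mapping should be used.

This article derives a TDM of every order $N$ with such a bound and proves that the bound is optimal. For perturbations of size $\eps$, the worst errors over all impact velocities compare as follows.
\begin{center}
\begin{tabular}{ll}
\hline
Mapping & Worst-case error\\
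\hline
Saltation matrix, or any polynomial of fixed degree in $\y$\quad & at least $c\,\eps^{1/2}$\\
Second-order TDM of~\cite{source} (generic tangency) & at least $c\,\eps^{3/4}$\\
Present TDM, $N=1$ & at most $C\eps$\\
Present TDM, any $N$ & at most $C\eps^{(N+1)/2}$\\
\hline
\end{tabular}
\end{center}
The same construction covers the complete passage into and out of a soft barrier, whether the reference orbit impacts, grazes or misses.

This article also treats degenerate tangencies, where one passage may contain many crossings. Lima and Perdig\~ao~\cite{lima} derived mappings at a fourth-order grazing point of an impacting system. Chen \textit{et al.}~\cite{chen} studied planar grazing loops of arbitrary multiplicity. Lu~\cite{lu} analyzed passages with several crossings for continuous planar fields, whose flow is Lipschitz. For a discontinuous field, each near-tangency amplifies the error left by the previous one. We determine this amplification exactly. At a tangency of order $k$, the exponent $1/k$ suggested by a root of multiplicity $k$ is correct only for $k\le4$. The true exponent $1/p(k)$ decays like $3^{-k/3}$.

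Several ingredients are known. Writing a grazing map as a smooth function of the state and the square root of the depth goes back to Nordmark~\cite{nordmark91,nordmark01}. Ghosh and Simpson~\cite{vivid,simpson} remove the singularity in a related way, by taking the impact velocity as an unknown. Keeping two coalescing roots in an exact normal form is the idea behind uniform asymptotics~\cite{cfu}. Locating events as roots of Taylor polynomials is standard in Taylor integrators~\cite{biscani}. The contributions here are the expansion about an arbitrary reference orbit with its uniform error, the lower bounds, and the exponent $p(k)$.

Section~\ref{sec2} derives the TDM and proves its optimality. Section~\ref{sec3} compares it with the earlier mappings and applies it to a soft impact oscillator. Section~\ref{sec4} treats degenerate tangencies, with two proofs given in the appendices. Section~\ref{sec5} draws the consequences for stability analysis, and Section~\ref{sec6} concludes. All results are analytical.

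\section{Transverse discontinuity map}\label{sec2}

Consider the system
\begin{equation}\label{system}
\dot\x=\begin{cases}\F_i(\x),&\x\in S_i=\{H>0\},\\ \F_j(\x),&\x\in S_j=\{H<0\},\end{cases}
\qquad \x\in\mathbb R^n .
\end{equation}
The functions $\F_i$, $\F_j$ and $H$ are $C^\infty$ on both sides of $\Sigma=\{H=0\}$, and $\nabla H\neq0$ on $\Sigma$. Forcing is included by appending time to the state. For $l=i,j$, let $\phi_l^t$ be the flow of $\F_l$ and $L_l=\F_l\cdot\nabla$. Positive constants $c$ and $C$ may change from line to line. They never depend on the reference state or the perturbation. We write $A_+=\max(A,0)$.

\subsection{Exact flight time}

Taylor expansions are already uniform on compact sets of impacts with $v$ bounded below. We therefore work near a \textit{regular tangency} $\x_g$, where
\begin{equation}
H(\x_g)=L_iH(\x_g)=0,\qquad a=L_i^2H(\x_g)\neq0,\qquad \kappa=\operatorname{sgn}a .
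\end{equation}
Put $h(t,\x)=H(\phi_i^t(\x))$. By the implicit function theorem, $\partial_th(\tau,\x)=0$ has a unique small solution $\tau(\x)$, which is smooth. We call $\phi_i^{\tau}(\x)$ the apex and define the \textit{depth}
\begin{equation}\label{depth}
d(\x)=-\kappa\,h(\tau(\x),\x),\qquad \nabla d(\x)=-\kappa\,\nabla_{\x}h(\tau(\x),\x).
\end{equation}
The depth is smooth and constant along orbits of $\F_i$. Taylor's formula about the apex gives
\begin{equation}
\kappa h=(t-\tau)^2q-d,\qquad q(t,\x)=\kappa\int_0^1(1-u)\,\partial_t^2h\big(\tau+u(t-\tau),\x\big)\,du>0 .
\end{equation}
The function $\chi(t,\x)=-\kappa(t-\tau)\sqrt q$ is smooth, and $\partial_t\chi(0,\x_g)=-\kappa\sqrt{|a|/2}\ne0$. Hence $\chi(t,\x)=s$ has a smooth solution $t=\theta(\x,s)$, and
\begin{equation}\label{morse}
\kappa\,h(\theta(\x,s),\x)=s^2-d(\x).
\end{equation}

Equation~\eqref{morse} is an exact quadratic equation for the impact. The orbit meets $\Sigma$ locally if and only if $d(\x)\ge0$. Differentiation in $s$ shows that $\partial_th$ and $s$ have opposite signs, so the root directed into $S_j$ is $s=\sqrt d$. With $s(\x)=\sqrt{d(\x)_+}$, the flight time and the exact TDM are
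\begin{equation}\label{exactT}
\delta=\theta(\x,s(\x)),\qquad \cT(\x)=\Psi_T(\x,s(\x)),\qquad \Psi_T(\x,s)=\phi_j^{-\theta}\big(\phi_i^{\theta}(\x)\big).
\end{equation}
No condition on $\F_j$ is needed. For $d<0$ there is no crossing, and Eq.~\eqref{exactT} is only a continuous extension.

A soft barrier satisfies the further conditions
\begin{equation}\label{soft}
L_jH=L_iH\ \text{ near }\x_g,\qquad L_i^2H(\x_g)>0,\qquad L_j^2H(\x_g)>0 .
\end{equation}
An orbit that enters $S_j$ then returns to $S_i$. Write $H(\phi_j^t(\x))-H(\x)=t\,B(t,\x)$. The function $B$ is smooth, $B(0,\x)=L_iH(\x)$ and $\partial_tB(0,\x_g)>0$. The small solution $\zeta(\x)$ of $B(\zeta,\x)=0$ is therefore smooth. It is the time spent in $S_j$ after an entry at $\x$. The zero-time mapping of the complete passage is
\begin{equation}\label{exactD}
\cD(\x)=\Psi_D(\x,s(\x)),\qquad \Psi_D(\x,s)=\phi_i^{-\theta-\zeta(\x_1)}\big(\phi_j^{\zeta(\x_1)}(\x_1)\big),\qquad \x_1=\phi_i^\theta(\x).
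\end{equation}
At $s=0$ the point $\x_1$ is the apex, where $\zeta=0$. Thus $\Psi_D(\x,0)=\x$, and Eq.~\eqref{exactD} is also exact for orbits that miss.

\subsection{Mapping of order $N$}

Let $(\cM,\Psi)$ denote $(\cT,\Psi_T)$ or, under Eq.~\eqref{soft}, $(\cD,\Psi_D)$. Take any reference state $\x_r$ near $\x_g$ and put $s_r=s(\x_r)$. Since $d$ and $\Psi$ are smooth, we expand both and leave the square root between them intact:
\begin{align}
d_N(\y)&=\sum_{|\alpha|\le N}\frac{\partial^\alpha d(\x_r)}{\alpha!}\,\y^\alpha,\qquad z=\sqrt{d_N(\y)_+}-s_r,\label{dN}\\
\cM_N(\y)&=\sum_{2|\alpha|+m\le2N+1}\frac{\partial_\x^\alpha\partial_s^m\Psi(\x_r,s_r)}{\alpha!\,m!}\,\y^\alpha z^m .\label{MN}
\end{align}
An impact is predicted when $d_N(\y)\ge0$, and the mapped perturbation is $\y_+=\cM_N(\y)-\cM(\x_r)$. Let $\cM_N^\flat$ be the shorter sum that retains only the terms with $|\alpha|+m\le N$. The coefficients follow by implicit differentiation of the equations for $\tau$, $\theta$ and $\zeta$. The only divisors are $\partial_t^2h$, $q$, $\partial_t\chi$ and $\partial_tB$, none of which vanishes at grazing.

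\begin{theorem}\label{thm1}
For each $N\ge1$ there are a neighborhood $U$ of $\x_g$ and a constant $C$ with the following property. For all $\x_r$ and $\x=\x_r+\y$ in $U$, with $\eps=\|\y\|>0$,
\begin{align}
|d(\x)-d_N(\y)|&\le C\eps^{N+1},\label{b1}\\
\|\cM(\x)-\cM_N(\y)\|&\le \frac{C\eps^{N+1}}{s(\x)+\eps^{(N+1)/2}},\label{b2}\\
\|\cM(\x)-\cM_N^\flat(\y)\|&\le \frac{C\eps^{N+1}}{s(\x)+\eps^{(N+1)/2}}+C\left(\frac{\eps}{s_r+\sqrt\eps}\right)^{N+1}.\label{b3}
\end{align}
Both errors are at most $C\eps^{(N+1)/2}$. Impacts are predicted correctly whenever $|d_N(\y)|>C\eps^{N+1}$. The same bounds hold for the flight time, with $\theta$ in place of $\Psi$.
\end{theorem}

\begin{proof}
Take $U$ to be a small ball. Equation~\eqref{b1} is Taylor's theorem. If $|A-A'|\le\eta$, then
\begin{equation}\label{sqrt}
\Big|\sqrt{A_+}-\sqrt{A'_+}\Big|\le\min\Big(\frac{\eta}{\sqrt{A_+}},\sqrt\eta\Big)\le\frac{2\eta}{\sqrt{A_+}+\sqrt\eta}.
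\end{equation}
Apply this with $A'=d_N(\y)$, first for $A=d(\x)$ and then for $A=d(\x_r)$. The results are
\begin{equation}
|s(\x)-s_r-z|\le\frac{C\eps^{N+1}}{s(\x)+\eps^{(N+1)/2}},\qquad |z|\le\frac{C\eps}{s_r+\sqrt\eps}\le C\sqrt\eps .
\end{equation}
Since $\Psi$ is Lipschitz, the first inequality bounds $\cM(\x)-\Psi(\x,s_r+z)$ by the right side of Eq.~\eqref{b2}.

Now expand $\Psi(\x_r+\y,s_r+z)$ to total degree $2N+1$. The remainder is $\cO((\eps+|z|)^{2N+2})=\cO(\eps^{N+1})$. Every term omitted from Eq.~\eqref{MN} has $2|\alpha|+m\ge2N+2$, so it is also $\cO(\eps^{N+1})$. This proves Eq.~\eqref{b2}, whose denominator is bounded. Expansion to total degree $N$ leaves the remainder $\cO((\eps+|z|)^{N+1})$, which gives Eq.~\eqref{b3}. Only the smoothness of $\Psi$ was used, so the argument applies to $\theta$ as well.
\end{proof}

The bound~\eqref{b2} does not involve the velocity of the reference orbit. Accuracy is lost only when the perturbed orbit itself nearly grazes.

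\subsection{Optimality}

Call a rule \textit{of order $N$} if it predicts $\cT(\x_r+\y)$ from $\y$, the two vector fields, and the derivatives of $H$ up to order $N$ along the $\F_i$-orbit of $\x_r$. The mapping $\cT_N$ is such a rule. Indeed, a change of $H$ that preserves these data changes $h(t,\x_r+\y)$ and its time derivatives by $\cO(\|\y\|^{N+1})$. It changes $\tau$, $d$, $\theta$ and the $s$-derivatives of $\theta$ by the same order, so Eqs.~\eqref{dN} and \eqref{MN} are unaffected.

\begin{theorem}\label{thm2}
Suppose $\F_i(\x_g)\ne\F_j(\x_g)$, and let $U$ be small. Let $\x_r,\x\in U$ satisfy $d(\x)\ge0$ and $\Delta=|d(\x)-d(\x_r)|>0$. There is a switching function $\tilde H$, with the same data as $H$ and with derivatives bounded independently of $\x_r$ and $\x$, whose TDM satisfies
\begin{equation}\label{lower}
\|\tilde\cT(\x)-\cT(\x)\|\ge\frac{c\,\Delta^{N+1}}{s(\x)+\Delta^{(N+1)/2}} .
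\end{equation}
Every rule of order $N$ therefore errs by at least half of this amount for $H$ or for $\tilde H$.
\end{theorem}

\begin{proof}
Put $\tilde H=H-\kappa\iota\,(d-d(\x_r))^{N+1}$, with $\iota=\pm1$ chosen so that $\iota(d(\x)-d(\x_r))^{N+1}=\Delta^{N+1}$. The added term vanishes to order $N+1$ along the reference orbit, and it is constant along every orbit of $\F_i$. It leaves $\tau$, $q$, $\theta$ and $\Psi_T$ unchanged and increases the depth at $\x$ by $\Delta^{N+1}$. Hence
\begin{equation}
\tilde\cT(\x)=\Psi_T\Big(\x,\sqrt{s(\x)^2+\Delta^{N+1}}\Big).
\end{equation}
At $(\x_g,0)$ we have $\partial_s\Psi_T=(\F_i-\F_j)\,\partial_s\theta\ne0$. Some component of $\partial_s\Psi_T$ is thus bounded away from zero nearby. The claim follows from
$\sqrt{s^2+\Delta^{N+1}}-s\ge\Delta^{N+1}/(2s+\Delta^{(N+1)/2})$.
\end{proof}

Since $\nabla d(\x_g)=-\kappa\nabla H(\x_g)$, the number $\Delta$ is comparable to $\eps$ unless $\y$ is nearly tangent to $\Sigma$. For all such perturbations, Eqs.~\eqref{b2} and \eqref{lower} agree up to a constant, at every impact velocity.

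\section{Analytical results}\label{sec3}

\subsection{The first-order mapping}

Let the reference be an impact state $\x_i\in\Sigma$ with speed $v>0$. Write $d_i=d(\x_i)$ and $s_i=\sqrt{d_i}$. Then $\theta(\x_i,s_i)=0$, and $d_i=(1+o(1))\,v^2/(2|a|)$ as $\x_i\to\x_g$. Define
\begin{equation}
\n=\nabla H(\x_i),\qquad \n_a=\nabla_\x h(\tau(\x_i),\x_i),\qquad \xi=\frac{\kappa\,\n_a\cdot\y}{d_i}.
\end{equation}
The vector $\n_a$ is the gradient of $H$ at the apex, carried back by the ordinary variational equation. Differentiating Eq.~\eqref{morse} at $(\x_i,s_i)$ gives
\begin{equation}\label{thetader}
\partial_s\theta=-\frac{2\kappa s_i}{v},\qquad \nabla_\x\theta=\frac{\n-\n_a}{v}.
\end{equation}
Both remain bounded as $v\to0$, because $\theta$ is smooth. Moreover $d_1(\y)=d_i(1-\xi)$. Thus $\cT_1^\flat$ predicts an impact when $\xi\le1$, and then
\begin{equation}\label{first}
\y_+=\y+\delta^\flat\big(\F_i(\x_i)-\F_j(\x_i)\big),\qquad
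\delta^\flat=\frac{(\n-\n_a)\cdot\y}{v}+\frac{2}{1+\sqrt{1-\xi}}\,\frac{\n_a\cdot\y}{v}.
\end{equation}
This formula uses no Hessians, and its error is $\cO(\eps)$ for all $v$.

\subsection{Errors of the earlier mappings}

The flight-time equation of~\cite{source} is $\bar h=0$, where $\bar h$ is the Taylor polynomial of total degree two of $h(t,\x_i+\y)$ in $(t,\y)$. Its root is inserted in the second-order Taylor polynomial of $\phi_j^{-t}(\phi_i^t(\x_i+\y))$.

\begin{proposition}\label{prop}
Suppose $\F_i(\x_g)\neq\F_j(\x_g)$, and let $\x_i\to\x_g$ in $\Sigma$ with $v>0$. Consider $\y=\lambda\mathbf e$, where $\mathbf e=\nabla H(\x_g)/\|\nabla H(\x_g)\|^2$ and $|\lambda|\le v^2/|a|$.

(a) Every polynomial in $\y$ of degree at most $N$, whatever its coefficients, differs from $\cT(\x_i+\y)$ by at least $c\,v$ at some such $\y$ that impacts.

(b) Let $J=L_i^3H(\x_g)\ne0$. The discriminant of $\bar h$ gives the wrong prediction on an interval of $\lambda$ of length $(1+o(1))|J|v^3/(6|a|^3)$. At one end of it, both flight times are real and the error of the second-order TDM is
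\begin{equation}
(1+o(1))\,\|\F_i(\x_g)-\F_j(\x_g)\|\,\frac{\sqrt{|J|/3}}{a^2}\,v^{3/2}.
\end{equation}
Since $\eps\le Cv^2$, these errors are at least $c\,\eps^{1/2}$ and $c\,\eps^{3/4}$, respectively.
\end{proposition}

\begin{proof}
(a) Put $\lambda=\kappa d_iu$ with $0\le u\le1/2$. Then $s(\x_i+\y)=s_i(\sqrt{1-u}+o(1))$, so that
\begin{equation}
\frac{\cT(\x_i+\y)-\x_i}{s_i}\longrightarrow(\sqrt{1-u}-1)\,\partial_s\Psi_T(\x_g,0)
\end{equation}
uniformly in $u$. The limit is not a polynomial. It therefore has positive distance from the finite-dimensional space of polynomials of degree at most $N$. Finally, $s_i\ge cv$.

(b) For $t=\cO(v)$ and $\lambda=\cO(v^2)$,
\begin{equation}
h-\bar h=\tfrac16L_i^3H(\x_i)\,t^3+\cO(v^4),\qquad \partial_t(h-\bar h)=\cO(v^2).
\end{equation}
Both functions have second time derivative $a+o(1)$. Their critical times equal $(1+o(1))v/a$ and differ by $\cO(v^2)$. Their critical values consequently differ by $(1+o(1))Jv^3/(6a^3)$.

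Each critical value equals $-(1+o(1))v^2/(2a)$ at $\lambda=0$ and has $\lambda$-derivative $1+o(1)$. The two values of $\lambda$ at which they vanish bound an interval of the stated length. Inside it, exactly one of $h$ and $\bar h$ has real roots.

At one end of the interval, one function has a double root and the other has two real roots. Their distance from its critical time is
\begin{equation}
(1+o(1))\Big(\frac{2}{|a|}\cdot\frac{|J|v^3}{6|a|^3}\Big)^{1/2}=(1+o(1))\frac{\sqrt{|J|/3}}{a^2}\,v^{3/2}.
\end{equation}
This dominates $\cO(v^2)$ and is therefore the error in the flight time. Both mappings have the form $\y_+=\y+\delta(\F_i-\F_j)(\x_i)+\cO(v^2)$, each with its own $\delta$. The claim follows.
\end{proof}

The term $Jt^3/6$ neglected by the quadratic equation belongs to the reference orbit, and it is of order $\eps^{3/2}$ at the threshold. Equation~\eqref{dN} includes it exactly through $d(\x_r)$.

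\subsection{Pre-stressed soft impact oscillator}

The oscillator of~\cite{source}, with unit mass and a barrier at $x=\sigma>0$, is
\begin{equation}
\ddot x=f\cos\omega t-k_1x-c_1\dot x-\begin{cases}0,&x<\sigma,\\ k_2x+c_2\dot x,&x\ge\sigma,\end{cases}
\end{equation}
with $k_1,k_2>0$. Take $H=\sigma-x$, so that $L_iH=L_jH=-\dot x$. At a tangency,
\begin{equation}
a=k_1\sigma-f\cos\omega t,\qquad L_j^2H=a+k_2\sigma,\qquad J=f\omega\sin\omega t-c_1a .
\end{equation}
If $0<f<k_1\sigma$, every tangency satisfies Eq.~\eqref{soft}. This covers the range $f\le0.92$, $k_1\sigma=1.5$ studied in~\cite{source}. The forcing phase ranges over a circle, so the constant in Theorem~\ref{thm1} can be taken independent of it. Proposition~\ref{prop}(b) applies at all but at most two phases.

Continue the reference orbit from its impact at $t_i$, ignoring the barrier, to its maximum at $t_a$. Then $d_i=x(t_a)-\sigma$. Let $Y$ solve $\ddot Y+c_1\dot Y+k_1Y=0$ with $(Y,\dot Y)(t_i)=(y_1,y_2)$. The perturbed depth is the local maximum of $x+Y-\sigma$, which gives
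\begin{equation}\label{oscd}
d_1=d_i+Y(t_a),\qquad d_2=d_1+\frac{\dot Y(t_a)^2}{2|\ddot x(t_a)|}.
\end{equation}
The sign of $d_2$ decides the impact outside a layer of thickness $\cO(\eps^3)$. For the discriminant of~\cite{source}, the thickness can be of order $\eps^{3/2}$. Equation~\eqref{first} becomes
\begin{equation}
\y_+=\begin{pmatrix}y_1\\ y_2+(k_2\sigma+c_2v)\,\delta^\flat\end{pmatrix},\qquad
\delta^\flat=\frac{Y(t_a)-y_1+2d_i-2\sqrt{d_i\,d_1}}{v}.
\end{equation}
The exit from the barrier is obtained by interchanging $i$ and $j$ and reversing the sign of $H$, which gives the case $\kappa=-1$.

\section{Degenerate tangencies}\label{sec4}

We now consider a tangency $\x_g$ of any order $k\ge1$, under the conditions
\begin{equation}\label{Ck}
\begin{gathered}
w_m:=L_i^mH=L_j^mH\ \text{ near }\x_g,\qquad w_m(\x_g)=0\qquad(0\le m<k),\\
A_i:=L_i^kH>0,\qquad A_j:=L_j^kH>0\qquad\text{at }\x_g .
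\end{gathered}
\end{equation}
The case of two negative signs follows by symmetry. For $k=1$ this is a transverse crossing, and for $k=2$ it is Eq.~\eqref{soft}. Larger $k$ occurs when the switched term acts on the sensed variable through $k$ or more integrations, as in a relay circuit.

Along an orbit $\Z(t)$ near $\x_g$, the function $h(t)=H(\Z(t))$ satisfies $h^{(m)}=w_m(\Z)$ for $m<k$. Also, $\Lambda^{-1}\le h^{(k)}\le\Lambda$ almost everywhere, for some $\Lambda\ge1$. By Rolle's theorem $h$ has at most $k$ zeros, so there is no sliding. The side entered at a zero is fixed by the first nonvanishing $w_m$, and is $S_i$ if they all vanish. The flow $\phi^t$ of Eq.~\eqref{system} is therefore well defined near $\x_g$.

Orbits leave along $\F_i$. They arrive along a field $\F_-$, equal to $\F_i$ for even $k$ and to $\F_j$ for odd $k$. The zero-time mapping of the passage and its time scale are
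\begin{equation}
\cD(\x)=\phi_i^{-T}\circ\phi^{2T}\circ\phi_-^{-T}(\x),\qquad \rho(\x)=\max_{0\le m<k}|w_m(\x)|^{1/(k-m)} .
\end{equation}
Here $T$ is any small time such that $(-T,T)$ contains all the crossings.

For a function $g$ with $\Lambda^{-1}\le g^{(k)}\le\Lambda$, put $r_g(t)=\max_{m<k}|g^{(m)}(t)|^{1/(k-m)}$. Taylor's formula gives a constant $K_0=K_0(k,\Lambda)$ such that
\begin{align}
&|t'-t|>K_0\,r_g(t)\quad\Longrightarrow\quad \frac{g(t')}{(t'-t)^k}\ge\frac1{2\Lambda k!},\label{F1}\\
&r_g(t')\le K_0\big(r_g(t)+|t'-t|\big).\label{F2}
\end{align}
Applied to the incoming arc at $t=0$, these place the first zero at a time $\cO(\rho)$, where $r_h=\cO(\rho)$. Applied again at that zero, they confine all later zeros to times $\cO(\rho)$. We may therefore take $T=K\rho(\x)$, with $K$ depending only on $k$ and $\Lambda$.

\subsection{Mapping of order $N$}

Let $\bar\F_l$ and $\bar A_l$ be the Taylor polynomials of degree $N-1$ of $\F_l$ and $A_l$ at $\x$. An \textit{arc of type $l$} is a pair of polynomials $(\X(t),g(t))$, issued at a time $t_0$ from given values of $\X,g,\dots,g^{(k-1)}$. Here $\X$ is the Taylor polynomial of degree $N$ at $t_0$ of the solution of $\dot\X=\bar\F_l(\X)$. The derivative $g^{(k)}$ is the Taylor polynomial of degree $N-1$ at $t_0$ of $\bar A_l(\X(t))$. The mapping $\cD_N$ is evaluated as follows.
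\begin{enumerate}
\item Issue an arc of the incoming type at $t_0=0$, with $\X=\x$ and $g^{(m)}=w_m(\x)$. Follow it forward from $t=-T$.
\item At each sign change of $g$ before $t=T$, issue an arc of the other type from the current values of $\X,g,\dots,g^{(k-1)}$, and follow that arc.
\item Let $\cD_N(\x)$ be the value at $t=0$ of the last polynomial $\X$.
\end{enumerate}
If $\rho(\x)=0$, then $\cD_N(\x)=\cD(\x)=\x$. Otherwise, for $\x$ near $\x_g$, each arc stays within $\cO(\rho)$ of $\x$ for $|t|\le T$ and satisfies
\begin{equation}\label{defect}
\dot\X=\F_l(\X)+\cO(\rho^N),\qquad g^{(k)}=A_l(\X)+\cO(\rho^N).
\end{equation}
Thus $g^{(k)}$ obeys the same bounds as $h^{(k)}$, provided $\Lambda$ is chosen with a margin. The concatenated $g$ is $C^{k-1}$, so it has at most $k$ sign changes, and the same $K$ serves for it. Each sign change is a root of a polynomial of degree at most $k+N-1$.

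The accuracy of $\cD_N$ is governed by
\begin{equation}
p(k)=\max\{m_1m_2\cdots m_Q:\ m_l\in\mathbb N,\ m_1+\dots+m_Q=k\},\qquad p(0)=1 .
\end{equation}
Clearly $p$ is nondecreasing, $p(k)\ge k$ and $p(m)p(m')\le p(m+m')$. A product increases if a part $1$ is merged with another part, or if a part $m\ge5$ is split into $3$ and $m-3$. It is unchanged if $4$ is split into $2,2$, and it increases if $2,2,2$ is replaced by $3,3$. For $k\ge2$ the maximum is therefore attained with $m_1\in\{2,3,4\}$ and all other parts equal to $3$. The first values are $1,2,3,4,6,9,12,18,27$.

The key estimate bounds the time that two orbits spend on opposite sides of $\Sigma$. It is proved in Appendix~\ref{appA}.

\begin{lemma}\label{lem}
Let $h$ and $g$ have Lipschitz derivatives of order $k-1$ on $[0,T]$, where $T\le\Lambda$. Suppose that $|h^{(m)}|\le\Lambda$ for $m<k$, and that $h^{(k)}$ and $g^{(k)}$ lie in $[\Lambda^{-1},\Lambda]$ almost everywhere. Put $u=h-g$, $E=\{t:h(t)g(t)<0\}$ and $\mu(t)=|E\cap[0,t]|$. If $\eta>0$ and
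\begin{equation}\label{hyp}
|u^{(m)}(0)|\le\eta\quad(m<k),\qquad |u^{(k)}|\le\Lambda\,(\eta+\mu+\mathbf 1_E)\quad\text{a.e.},
\end{equation}
then $\mu(T)\le C(k,\Lambda)\,\eta^{1/p(k)}$.
\end{lemma}

\begin{theorem}\label{thm3}
Assume Eq.~\eqref{Ck}.

(a) For each $N\ge1$ and all $\x$ near $\x_g$,
\begin{equation}\label{mainB}
\|\cD(\x)-\cD_N(\x)\|\le C\rho(\x)^{1+N/p(k)} .
\end{equation}

(b) Near $\x_g$, the flow over short times and the mapping $\cD$ are H\"older continuous with exponent $1/p(k)$.

(c) For every $k$ and $N$, there are systems satisfying Eq.~\eqref{Ck} for which the exponent in (b) cannot be increased. Nor can the exponent in (a) be increased by any rule that uses only $\F_i$, $\F_j$ and the derivatives of $H$ at $\x$ up to order $k+N-1$, as $\cD_N$ does.
\end{theorem}

\begin{proof}
(a) Let $\Z$ be the orbit with $\Z(-T)=\phi_-^{-T}(\x)$, and let $h=H(\Z)$. At $t=-T$, Eq.~\eqref{defect} for the first arc gives
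\begin{equation}
\|\Z-\X\|\le C\rho^{N+1},\qquad |h^{(m)}-g^{(m)}|\le C\rho^{k+N-m}\quad(m<k).
\end{equation}
Use the scaled time $\hat t=(t+T)/\rho\in[0,2K]$ and the functions $\hat h=h/\rho^k$ and $\hat g=g/\rho^k$. Their derivatives are bounded by Eq.~\eqref{F2}. Define $E$ and $\mu$ for this pair.

Almost everywhere outside $E$, the orbit and the arc use the same vector field. Gronwall's inequality and Eq.~\eqref{defect} therefore give
\begin{equation}\label{gron}
\|\Z-\X\|\le C\rho\,(\rho^N+\mu),\qquad |\hat h^{(k)}-\hat g^{(k)}|\le C(\rho^N+\mu+\mathbf 1_E).
\end{equation}
Lemma~\ref{lem} applies with $\eta=C\rho^N$ and yields $\mu\le C\rho^{N/p(k)}$. Hence $\|\Z(T)-\X(T)\|\le C\rho^{1+N/p(k)}$. The last arc has type $i$ and satisfies Eq.~\eqref{defect} on the whole interval. Comparing it with $\phi_i^{t-T}(\Z(T))$ at $t=0$ adds an error $\cO(\rho^{N+1})$, which proves Eq.~\eqref{mainB}.

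(b) Fix a small $T$ and take two orbits whose initial distance is $\eta$. Gronwall's inequality bounds their distance by $C(\eta+\mu)$. Their switching functions then satisfy Eq.~\eqref{hyp} with $C\eta$ in place of $\eta$, and Lemma~\ref{lem} gives the claim for the flow. The mapping $\cD$ is this flow composed with smooth maps.

(c) The examples are constructed in Appendix~\ref{appB}.
\end{proof}

For $k=2$ and $N=1$, the flight-time equation is quadratic and Eq.~\eqref{mainB} gives $\rho^{3/2}$. With $\rho$ of order $\sqrt\eps$, this is the order $\eps^{3/4}$ found in Proposition~\ref{prop}. For $k\ge5$, the most sensitive orbit is not the one with a single contact of order $k$. It is a nearby orbit with a succession of contacts, all but at most one of them cubic.

\section{Stability analysis}\label{sec5}

\subsection{Floquet multipliers}

Equation~\eqref{exactT} gives the Jacobian of the TDM at every state with $d>0$:
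\begin{equation}
\nabla\cT=\partial_\x\Psi_T+\frac{\partial_s\Psi_T\otimes\nabla d}{2\sqrt d}.
\end{equation}
At $\x=\x_i$, Eq.~\eqref{thetader} reduces this to the saltation matrix $\mathbf S_1=\mathbb I+(\F_i-\F_j)\otimes\n/v$.

In~\cite{source}, a higher-order saltation matrix $\mathbf S_2=\mathbf Y_+\mathbf Y_-^{-1}$ is formed from perturbations $\mathbf Y_-=r_0\mathbf\Phi$, where $\mathbf\Phi$ is a fundamental matrix. For fixed $v>0$, the second-order TDM is smooth near $\y=0$ and has derivative $\mathbf S_1$ there. Hence $\mathbf S_2=\mathbf S_1+\cO(r_0)$. The Floquet multipliers of a transverse periodic orbit are thus given exactly by $\mathbf S_1$. Higher-order mappings add information about finite perturbations.

\subsection{Finite perturbations}

Since $(\n-\n_a)/v$ is bounded, Eq.~\eqref{first} and Theorem~\ref{thm1} give
\begin{equation}\label{regime}
\delta=\frac{2\,\delta_1}{1+\sqrt{1-\xi}}+\cO(\eps)
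\end{equation}
uniformly in $v$, for impacting perturbations with $\xi\le1$. For $\y$ transverse to $\Sigma$, $\xi$ is approximately $2a\,\n\cdot\y/v^2$. This one number decides which classical mapping is appropriate near a regular tangency. For $|\xi|\ll1$ the saltation matrix applies, with a relative correction of about $\xi/4$ to the flight time. As $\xi\to1$, it underestimates the flight time by a factor of two. For $\xi>1$ the orbit misses, except in the layer allowed by Eq.~\eqref{b1}. For $\xi\ll-1$ the flight time grows as the square root of the perturbation, which is the regime of the ZDM. Equation~\eqref{MN} is valid in all of these ranges.

The mappings can also be composed along a periodic orbit. Suppose the orbit has $Q$ passages satisfying Eq.~\eqref{soft}. Use Eq.~\eqref{MN} for $\Psi_D$ at each passage, and Taylor polynomials of degree $N$ between passages. By Eq.~\eqref{sqrt}, $\cD$ is H\"older continuous with exponent $1/2$. The deviation after $l$ passages is therefore $\cO(\eps_l)$, where $\eps_l=\eps^{1/2^l}$. The error $e_l$ obeys
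\begin{equation}
e_{l+1}\le Ce_l^{1/2}+C(\eps_l+e_l)^{(N+1)/2},\qquad e_0=0 .
\end{equation}
The stroboscopic map is thus obtained with error $\cO(\eps^{(N+1)/2^Q})$, however close the passages are to grazing.

\section{Conclusion}\label{sec6}

A TDM of arbitrary order has been derived for Filippov systems near a regular tangency. It retains one square root, as the quadratic TDM does, but replaces the discriminant by an expansion of the penetration depth. This raises the worst-case order from at most $3/4$ to $(N+1)/2$. The error bound is uniform in the impact velocity and is optimal for the data used.

At tangencies of order $k$ satisfying Eq.~\eqref{Ck}, an algebraic mapping resolves all crossings to any order. Its optimal accuracy and the H\"older exponent of the flow are both determined by $p(k)$.

The results are local. The single-crossing TDM holds for any second vector field, but the mappings of a complete passage require Eq.~\eqref{Ck}. They do not cover sliding, or the chattering that can occur in the pre-stressed oscillator when the forcing presses the mass against the barrier.

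\appendix

\section{Proof of Lemma~\ref{lem}}\label{appA}

We use induction on $k$, for all $\Lambda$ at once. For $k=1$ the argument below does not use the induction hypothesis. Constants depend only on $k$ and $\Lambda$. We may assume that $\eta\le1$ and that $E$ is nonempty. Integration of Eq.~\eqref{hyp} gives
\begin{equation}\label{A1}
|u^{(m)}(t)|\le C(\eta+\mu(t)),\qquad m<k .
\end{equation}

\textit{Localization.} Extend $h$ to $\mathbb R$ by setting $h^{(k)}=1$ outside $[0,T]$. Then $r_h$ tends to infinity in both directions, so it attains a minimum $\ell\le\Lambda$ at some $t_c$. Put $R=\ell+\eta^{1/k}$ and $t_0=\inf E$.

We have $\mu(t_0)=0$ and $h(t_0)g(t_0)\le0$. Therefore $|h(t_0)|\le|u(t_0)|\le C\eta$. Equation~\eqref{F1} at $t_c$ gives $|t_0-t_c|\le CR$. Equation~\eqref{F2} then gives $r_h(t_0)\le CR$, and Eq.~\eqref{A1} gives $r_g(t_0)\le CR$. By Eq.~\eqref{F1}, both $h$ and $g$ are positive after $t_0+CR$. Thus
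\begin{equation}
E\subset[t_0,t_0+CR].
\end{equation}
If $\ell\le\eta^{1/k}$, then $\mu(T)\le C\eta^{1/k}\le C\eta^{1/p(k)}$, and the proof is complete.

\textit{Rescaling.} Suppose $\ell>\eta^{1/k}$. Put $\hat h(t)=\ell^{-k}h(t_0+\ell t)$, and define $\hat g$ and $\hat u$ in the same way. Let $\hat\mu(t)=\mu(t_0+\ell t)/\ell$ and $\hat\eta=\eta/\ell^k$. All disagreement occurs in $[0,\hat T]$, where $\hat T=\min(C_1,(T-t_0)/\ell)$ and $C_1$ is a constant. Since $\ell\le\Lambda$, Eq.~\eqref{A1} at $t_0$ and the second inequality in Eq.~\eqref{hyp} give, on integration,
\begin{equation}\label{A2}
|\hat u^{(m)}(t)|\le C_2(\hat\eta+\hat\mu(t)),\qquad m<k .
\end{equation}
On $[0,C_1]$ we also have $1\le r_{\hat h}\le C$. It suffices to prove
\begin{equation}\label{A3}
\hat\mu(\hat T)\le C\hat\eta^{1/p(k)} .
\end{equation}
Indeed, this gives $\mu(T)\le C\ell^{1-k/p(k)}\eta^{1/p(k)}$, and the power of $\ell$ is bounded because $p(k)\ge k$.

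\textit{Splitting into contacts of lower order.} Consider all $f\in C^{k-1}[0,C_1]$ with $1\le r_f\le C$ and with the difference quotients of $f^{(k-1)}$ in $[\Lambda^{-1},\Lambda]$. This family contains $\hat h$, and it is compact by the Arzel\`a--Ascoli theorem.

Since $r_f\ge1$, each zero of such an $f$ has multiplicity at most $k-1$. Since $f^{(k-1)}$ is strictly increasing, Rolle's theorem shows that the multiplicities sum to at most $k$. Take a small interval around each zero, together with the intervals between them. This divides $[0,C_1]$ into consecutive closed intervals $I_1,\dots,I_Q$, with $Q\le2k+1$, such that
\begin{equation}\label{A4}
|f^{(m_l)}|\ge\gamma>0\ \text{ on }I_l,\qquad 0\le m_l\le k-1,\qquad \sum_lm_l\le k .
\end{equation}
The same division works, with $\gamma/2$, for all functions near $f$. By compactness, Eq.~\eqref{A4} holds for $\hat h$ with a constant $\gamma$ that depends only on $k$ and $\Lambda$.

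\textit{Induction.} Put $\gamma'=\min(1,\gamma/(2C_2))$. If $\hat\eta\ge\gamma'$, Eq.~\eqref{A3} is trivial. Otherwise let $t_*$ be the largest time in $[0,\hat T]$ with $\hat\eta+\hat\mu(t_*)\le\gamma'$. By Eq.~\eqref{A2}, on $I_l\cap[0,t_*]$ the derivative $\hat g^{(m_l)}$ is bounded, has the sign of $\hat h^{(m_l)}$, and has modulus at least $\gamma/2$.

Let $e_l$ be the value of $\hat\eta+\hat\mu$ at the right end of this interval, and let $e_0=\hat\eta$. If $m_l=0$, the functions have the same sign there and $e_l=e_{l-1}$. If $m_l\ge1$, change both signs if necessary. Equation~\eqref{A2} then shows that $\hat h$ and $\hat g$ satisfy the hypotheses of the lemma on this interval, with $m_l$ in place of $k$ and $C_2e_{l-1}$ in place of $\eta$. In either case,
\begin{equation}
e_l\le C\,e_{l-1}^{1/p(m_l)} .
\end{equation}
Since $\prod_lp(m_l)\le p(k)$ and $\hat\eta\le1$, we obtain $\hat\eta+\hat\mu(t_*)\le C\hat\eta^{1/p(k)}$. If $t_*=\hat T$, this is Eq.~\eqref{A3}. If $t_*<\hat T$, the left side equals $\gamma'$. Then $\hat\eta$ is bounded below, and Eq.~\eqref{A3} is again trivial.\qed

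\section{Proof of Theorem~\ref{thm3}(c)}\label{appB}

Fix constants $a_i>a_j>0$. Let $A(H)$ equal $a_i$ for $H>0$ and $a_j$ for $H<0$. On the states $(x_0,\dots,x_{k-1},t)$, consider
\begin{equation}
\dot x_m=x_{m+1}\quad(m<k-1),\qquad \dot x_{k-1}=A(H),\qquad \dot t=1 .
\end{equation}
We compare the switching functions $H=x_0$ and $\tilde H=x_0+\iota\,t^{k+N}$, where $\iota=\pm1$. Both satisfy Eq.~\eqref{Ck} at the origin. At any state with $t=0$, their derivatives agree up to order $k+N-1$.

\textit{An orbit with prescribed contacts.} Choose $m_1+\dots+m_Q=k$ with product $p(k)$ and with $m_2,\dots,m_Q$ odd. Put $\Pi(t)=\prod_{l=1}^Q(t-l)^{m_l}$. Let $h_0$ solve $h_0^{(k)}=A(\Pi(t))$ and vanish to order $m_l$ at each $t=l$. These $k$ Hermite conditions determine $h_0$.

By Newton's interpolation formula, $h_0/\Pi$ is a divided difference of $h_0$ of order $k$. Such a difference is an average of $h_0^{(k)}/k!$~\cite{deboor}, so
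\begin{equation}\label{B1}
a_j/k!\le h_0/\Pi\le a_i/k!
\end{equation}
away from the nodes. Thus $h_0$ has the sign of $\Pi$ and solves $h_0^{(k)}=A(h_0)$. For small $\lambda>0$, the function $x_0=\lambda^kh_0(t/\lambda)$ is an orbit for $H$. Let $\x$ be its state at $t=0$. Then $\rho(\x)$ is a constant multiple of $\lambda$, for both $H$ and $\tilde H$.

\textit{Amplification.} Measure time in units of $\lambda$ from now on. Let $g$ be $\lambda^{-k}\tilde H$ along the orbit of the second system with the same incoming arc. Put $u=g-h_0$ and $\eta=\lambda^N$. For small $\lambda$, neither orbit switches before $t=1/2$. Hence, for $t>0$,
\begin{equation}\label{B2}
u(t)=\iota\eta\,t^{k+N}+\int_0^t\frac{(t-t')^{k-1}}{(k-1)!}\big[A(g)-A(h_0)\big]\,dt' .
\end{equation}
Since $A$ is nondecreasing, the bracket vanishes or has the sign of $u$. The function $u$ starts with the sign $\iota$, and by Eq.~\eqref{B2} it cannot return to zero. With $E=\{gh_0<0\}$, it follows that
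\begin{equation}\label{B3}
\iota\,u(t)=\eta\,t^{k+N}+(a_i-a_j)\int_{E\cap[0,t]}\frac{(t-t')^{k-1}}{(k-1)!}\,dt' .
\end{equation}

Choose $\iota$ opposite to the sign of $\Pi$ on $t<1$. The later multiplicities are odd, so every node $l$ has a side on which $\iota h_0<0$. On that side, $t$ belongs to $E$ whenever $|u(t)|>|h_0(t)|$. Equation~\eqref{B1} gives $|h_0|\le C|t-l|^{m_l}$ near the node.

Put $\mu_0=\eta$ and $\mu_l=|E\cap[l-\frac14,l+\frac14]|$. Equation~\eqref{B3} gives $|u|\ge c\,\mu_{l-1}$ on the $l$th interval. Therefore $\mu_l\ge c\,\mu_{l-1}^{1/m_l}$, and
\begin{equation}
|E|\ge\mu_Q\ge c\,\eta^{1/p(k)} .
\end{equation}

After the passage, the coordinates $x_{k-1}$ of the two orbits differ by exactly $\lambda(a_i-a_j)|E|$. The backward flow of $\F_i$ preserves this difference. The two mappings therefore differ at $\x$ by at least $c\,\rho(\x)^{1+N/p(k)}$. A rule that uses only their common data errs by at least half of this for one of the two systems.

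Finally, keep $H=x_0$, fix a small $\lambda$, and shift $x_0$ by $\iota\eta\lambda^k$, with $\eta$ now a free parameter. This replaces $\iota\eta\,t^{k+N}$ in Eq.~\eqref{B2} by $\iota\eta$. The same argument gives a final separation of at least $c\,\lambda\,\eta^{1/p(k)}$ as $\eta\to0$. The H\"older exponent therefore cannot exceed $1/p(k)$.\qed

\end{document}
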